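\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\mb{\mathbb}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\CH{\mathrm{CH}}
\newcommand\wt{\mathrm{wt}}
\newcommand\ctop{c_{\mathrm{top}}}
\newcommand\glhat{\widehat{\mathrm{gl}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Instantons on the blown-up surface and Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Li and Zhao proved that blowing up a point of a surface tensors the (co)homology of the moduli spaces of rank $r$ stable sheaves with a basic representation of affine $\mathrm{gl}_r$. We give a short proof of their theorem, with all its gradings, for the Grothendieck group of coherent sheaves, Chow groups, Hochschild homology and Hodge cohomology. For Chow groups we also remove their assumption on the surface.

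The key point is that the invertibility of the incidence correspondence between the Grassmannians of a two-term complex and of its shifted dual can be checked on fibres, where it is a unitriangular matrix in Schubert calculus. This replaces derived algebraic geometry, semiorthogonal decompositions and dimension estimates. A single induction replaces Morita theory.
\end{abstract}
\maketitle

\section{Introduction}
Affine Lie algebras have been known to act on the cohomology of instanton moduli spaces since the work of Nakajima \cite{Nak}. While testing S-duality, Vafa--Witten \cite{VW} met a character of such an algebra in Yoshioka's blow-up formula \cite{Yos} and asked for an explanation. Jiang--Li--Zhao \cite{JLZ} supplied one by constructing the representation. In this paper we prove their theorem by classical intersection theory.

\subsection{The blow-up formula}
Let $S$ be a smooth complex projective surface with an ample divisor $H$, and let $p:\hat S\to S$ be the blow-up of a point $o$, with exceptional curve $C$. Fix $r>0$ and $c_1\in\mathrm{NS}(S)$ with $\gcd(r,c_1\cdot H)=1$. Let $\mc M_H(n)$ be the moduli space of $H$-stable sheaves on $S$ with rank and Chern classes $(r,c_1,n)$. Let $\mc M_{H_\infty}(l,n)$ be the moduli space of $(p^*H-\epsilon C)$-stable sheaves on $\hat S$, for $0<\epsilon\ll1$, with rank and Chern classes
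\begin{equation}\label{eq:class}
\Big(r,\ p^*c_1+l[C],\ n-\frac{l(l+1)}2\Big).
\end{equation}
For Euler characteristics, the blow-up formula \cite{Yos,NY} reads
\[
\sum_n\chi(\mc M_{H_\infty}(l,n))q^n=
\frac{\sum_{k_1+\dots+k_r=l}q^{\sum_ik_i(k_i+1)/2}}{\prod_{m\ge1}(1-q^m)^r}
\cdot\sum_n\chi(\mc M_H(n))q^n .
\]
The fraction is the character of the charge $l$ part $\mf F(r)_{l,\bullet}$ of the Fermionic Fock space, which is a basic representation of $\glhat_r$.

\subsection{The main result of the paper}
Throughout, $\mb H^*$ is one of the following four theories:
\begin{itemize}
\item the Grothendieck group $\mathrm G_0$ of coherent sheaves or the Chow group $\CH$, with integer coefficients and with $S$ arbitrary;
\item Hochschild homology or Hodge cohomology, in which case we assume
\begin{equation}\label{eq:assumption}
K_S\cong\mc O_S\quad\text{or}\quad K_S\cdot H<0 .
\end{equation}
\end{itemize}

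\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every $l\in\mb Z$, the algebra $\glhat_r$ acts by correspondences on $\bigoplus_n\mb H^*(\mc M_{H_\infty}(l,n))$, and there is an isomorphism of graded representations
\[
\bigoplus_{n\in\mb Z}\mb H^*(\mc M_{H_\infty}(l,n))\cong
\Big(\bigoplus_{n\in\mb Z}\mb H^*(\mc M_H(n))\Big)\otimes\mf F(r)_{l,\bullet},
\]
where on the right $\glhat_r$ acts through the second factor.
\end{theorem}

This is \cite[Theorems 1.1 and 8.1]{JLZ}, except that \eqref{eq:assumption} is imposed there for Chow groups too.

\subsection{The main difficulty and outline of the proof}
Nakajima--Yoshioka \cite{NY} connect the two families of moduli spaces through spaces $\mathrm M^0(l,n)$. Each of these is both a Grassmannian of a two-term complex $\mc E$ of rank $r$ and a Grassmannian of the shifted dual of another such complex. The difficulty of Theorem \ref{thm:intro} lies in showing that a certain incidence correspondence
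\begin{equation}\label{eq:quot}
\Phi:\bigoplus_{I\subset\{0,\dots,r-1\}}\mb H^*\big(\Gr_X(\mc E^\vee[1],d-|I|)\big)\longrightarrow\mb H^*\big(\Gr_X(\mc E,d)\big)
\end{equation}
is invertible, although the fibres over $X$ jump and $X$ may be singular.

\medskip\noindent\textbf{Step 1. One fibre.}
When $X$ is the spectrum of a field, the Cauchy identity shows that $\Phi$ is unitriangular on $\CH$ and on $\mathrm G_0$. By symmetry the same correspondence read backwards, $\Psi$, is invertible as well.

\medskip\noindent\textbf{Step 2. Nilpotence.}
Only finitely many integer matrices occur as fibres of $\Psi\Phi$ and $\Phi\Psi$, so one polynomial $g\in\mb Z[t]$ with $g(0)=1$ kills them all. Then $g(\Psi\Phi)$ and $g(\Phi\Psi)$ lower the dimension of supports in $X$ and are nilpotent. Hence $\Phi$ has an inverse, which is a polynomial in $\Phi$ and $\Psi$. The other two theories follow formally.

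\medskip\noindent\textbf{Step 3. Maya diagrams.}
Iterating \eqref{eq:quot} splits $\mb H^*(\mathrm M^0(l,n))$ into summands indexed by words in subsets of $\{0,\dots,r-1\}$. We read such a word as the list of holes of a Maya diagram. The shift of diagrams matches the twist by $\mc O(-C)$, and the theorem follows.

\subsection{The comparison with the previous work}
In \cite{JLZ}, the isomorphism \eqref{eq:quot} rests on two theorems of Jiang: the semiorthogonal decomposition of derived Grassmannians \cite{J2}, which refines a theorem of Toda \cite{Toda}, and the Chow-theoretic Quot formula \cite{J1}, which assumes expected dimensions. These are combined with dimension estimates and an orthogonalization. The Fock space is then reached through an extended Clifford algebra, a Morita equivalence and a classification of admissible modules. Recently Jiang--Zong \cite{JZ} obtained the Clifford relations and the semiorthogonal decomposition from derived blow-ups of flag correspondences.

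We use none of these results. Besides standard facts on the four theories and on symmetric functions, we quote only the description of the moduli spaces in \S\ref{sec:perverse} and Frenkel's Boson--Fermion correspondence, both of which are also inputs of \cite{JLZ}. Our method does not give the categorical statements of \cite{J2,JZ,Toda}.

Several ideas are borrowed. The Chow correspondences are virtual versions of those in \cite{J1} and \cite[\S4.1]{JLZ}, and the gluing of partitions in \S\ref{sec:fibre} appears in \cite{J1}. Iterating a Quot formula along the spaces $\mathrm M^0(l,n)$ is due to Koseki \cite[\S5]{Kos}. Its interpretation by a Fock space is due to Zhao \cite{Zhao} in rank one and to \cite{JLZ} in general. Reduction to fibres goes back to Quillen \cite[\S7]{Qui}. Lemma \ref{lem:nil} is a form of Rost's nilpotence lemma with Brosnan's proof \cite{Bro}, and Vishik--Zainoulline \cite{VZ} use that lemma in a similar way to split motives. What we add is the observation that this lemma, applied to $\Phi$ and $\Psi$ together, reduces \eqref{eq:quot} over any base to one computation valid for both $\CH$ and $\mathrm G_0$.

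Like the Clifford generators in \cite[\S3.1]{JLZ}, our operators are transported along an explicit isomorphism made of correspondences. For $\mathrm G_0$ and Hochschild homology our kernels are more elementary than those of \cite{JLZ}, and we do not claim that the two sets of operators are equal.

\subsection{The organization of the paper and some notation}
We recall the moduli spaces in \S\ref{sec:perverse}, carry out Steps 1 and 2 in \S\ref{sec:grass}, and Step 3 in \S\S\ref{sec:fock}--\ref{sec:main}.

Put $[n]=\{0,\dots,n-1\}$. Let $B_{d,b}$ be the set of partitions $\mu=(b\ge\mu_1\ge\dots\ge\mu_d\ge0)$. We write $|\mu|$ for the size, $\mu^t$ for the transpose, and $\mu^c=(b-\mu_d,\dots,b-\mu_1)$ for the complement. The rule
\[
\iota(\{i_0<\dots<i_{j-1}\})=(i_{j-1}-(j-1),\dots,i_1-1,i_0)
\]
is a bijection from the $j$-element subsets of $[n]$ to $B_{j,n-j}$. We put $\wt(I)=\sum_{i\in I}i=|\iota(I)|+\binom{|I|}2$.

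For a map of vector bundles $\mc E=\{\mc V\xrightarrow{\sigma}\mc W\}$ on $X$, the scheme $\Gr_X(\mc E,d)$ parametrizes rank $d$ quotient bundles $\mc W\to\mc Q$ vanishing on $\sigma(\mc V)$. The scheme $\Gr_X(\mc E^\vee[1],e)$ parametrizes rank $e$ subbundles $\mc K\subset\mc V$ with $\sigma(\mc K)=0$. These are ordinary schemes, they commute with base change, and they are empty for negative $d$ or $e$.

\section{Perverse coherent sheaves on the blow-up}\label{sec:perverse}
The scheme $\mc M_H(n)$ is projective and carries a universal sheaf $\mc U$. By the Bogomolov inequality there is an $n_0$ such that it is empty for $n<n_0$; see \cite{HL} for these facts. Since $\mc U$ is a flat family of torsion-free sheaves on a smooth surface, it has a two-term resolution by vector bundles. We fix one and let $\mc U_o=\{\mc V\to\mc W\}$ be its restriction to $\mc M_H(n)\times\{o\}$. Thus $\operatorname{rk}\mc W-\operatorname{rk}\mc V=r$.

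A sheaf $\mc F$ on $\hat S$ is \textbf{$0$-stable} if $p_*\mc F$ is $H$-stable and
\[
\operatorname{Hom}(\mc F,\mc O_C(-1))=\operatorname{Hom}(\mc O_C,\mc F)=0 .
\]
It is \textbf{$m$-stable} if $\mc F(-mC)$ is $0$-stable. Let $\mathrm M^m(l,n)$ be the moduli space of $m$-stable sheaves with invariants \eqref{eq:class}. We state the results of Nakajima--Yoshioka in the normalization of \cite[\S2]{JLZ}.

\begin{theorem}[{\cite[\S3 and Theorem 4.1]{NY}}]\label{thm:NY1}
The space $\mathrm M^0(l,n)$ is empty for $l>0$. For $d,e\ge0$ there are isomorphisms
\[
\mathrm M^0(-d,n)\cong\Gr_{\mc M_H(n)}(\mc U_o,d),\qquad
\mathrm M^0(-e,n-e)\cong\Gr_{\mc M_H(n)}(\mc U_o^\vee[1],e),
\]
under which the projections to $\mc M_H(n)$ are $\mc F\mapsto p_*(\mc F(C))$ and $\mc F\mapsto p_*\mc F$ respectively. In particular $\mathrm M^0(0,n)\cong\mc M_H(n)$.
\end{theorem}

The \textbf{twist} $\tau:\mc F\mapsto\mc F(-C)$ changes $(l,n)$ into $(l-r,n-l)$. Let $(l_m,n_m)$ be the result of $m$ such steps.

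\begin{theorem}[{\cite[Proposition 3.37]{NY}}]\label{thm:NY2}
For fixed $l,n$ and $m\gg0$ we have $\mathrm M^m(l,n)=\mc M_{H_\infty}(l,n)$. Equivalently, $\tau^m:\mc M_{H_\infty}(l,n)\to\mathrm M^0(l_m,n_m)$ is an isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.22]{NY}, \cite[Lemma 3.3]{Kos}}]\label{thm:NY3}
Under \eqref{eq:assumption}, $\mathrm M^0(l,n)$ is empty or smooth of dimension
\[
v(l,n):=2rn-l(l+r)+(1-r)c_1^2-(r^2-1)\chi(\mc O_S)+h^1(\mc O_S).
\]
\end{theorem}

The proof in \cite{Kos} is written for del Pezzo, K3 and abelian surfaces. It uses only that $\dim\operatorname{Hom}(\mc G,\mc G\otimes K_S)=h^0(K_S)$ for slope-stable $\mc G$, which holds under \eqref{eq:assumption}.

We grade the (co)homology of $\mathrm M^0(l,n)$ and $\mc M_{H_\infty}(l,n)$ as in \cite{JLZ}. For any $S$, a cycle of dimension $v(l,n)-c$ has \textbf{degree}
\[
(l,n,k),\qquad k=c+\tfrac12l(l+1).
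\]
For Hodge cohomology, $c$ is replaced by the Hodge bidegree, and integers are added to both of its entries. For $\mathrm G_0$ and Hochschild homology the entry $k$ is omitted; every map below will preserve the Hochschild degree. Since $v(l-r,n-l)=v(l,n)$, an isomorphism of moduli spaces given by $\tau$ acts on degrees by
\begin{equation}\label{eq:twistdeg}
(l,n,k)\mapsto\Big(l-r,\ n-l,\ k-rl+\binom r2\Big).
\end{equation}

\section{The correspondences on Grassmannians of complexes}\label{sec:grass}
In this section $X$ is any quasi-projective scheme over a field of characteristic zero, and $\mc E=\{\mc V\xrightarrow\sigma\mc W\}$ is any map of vector bundles with $\operatorname{rk}\mc W-\operatorname{rk}\mc V=r$. We abbreviate
\[
Y_d=\Gr_X(\mc E,d),\qquad Z_e=\Gr_X(\mc E^\vee[1],e).
\]

\subsection{Geometric correspondences}\label{sec:corr}
Let $A$ be $\CH$ or $\mathrm G_0$. Both theories have proper push-forwards, flat pull-backs and Chern class operators. In $\mathrm G_0$ the Chern classes are determined by the Whitney formula and $c_1(L)=1-[L^\vee]$. For a bundle $\mc B$, let $s_\lambda(\mc B)$ be the Schur polynomial in its Chern roots.

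A section $s$ of a bundle $\mc N$ on $P$, with zero scheme $P_0$, gives a \textbf{Gysin map} $s^!:A(P)\to A(P_0)$. For $\CH$ this is the refined pull-back along the zero section \cite[\S6.2]{Ful}. For $\mathrm G_0$ it sends $[\mc F]$ to the alternating sum of the Koszul homology sheaves of $s$ with coefficients in $\mc F$. We use three standard properties; see \cite[Chapters 1, 3, 6]{Ful} and \cite[\S7]{Qui}. For $\mathrm G_0$, the assertions about $s^!$ are immediate from the Koszul complex.
\begin{itemize}
\item[(A1)] All these operations commute with push-forward along closed immersions, with restriction to open subsets and generic fibres, and with field extensions.
\item[(A2)] If $P$ is smooth, $\mc N=\mc N_1\oplus\mc N_2$, and $s=(0,s_2)$ with $s_2$ transverse to the zero section, then $s^!\alpha=\ctop(\mc N_1)\cdot\alpha|_{P_0}$.
\item[(A3)] $A(P)$ is generated by the classes of integral closed subschemes. If $P$ maps to an integral scheme $T$, a class vanishing on the generic fibre is pushed forward from the preimage of a proper closed subset of $T$.
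\end{itemize}

Consider the \textbf{incidence scheme} with its two projections
\[
Z_e\xleftarrow{\ \rho_-\ }Z_e\times_XY_d\xrightarrow{\ \rho_+\ }Y_d .
\]
It is the zero scheme of each of the following two maps induced by $\sigma$:
\begin{align*}
s_-&:\mc V/\mc K\to\mc Q&&\text{on }Z_e\times_X\Gr_X(\mc W,d),\\
s_+&:\mc K\to\ker(\mc W\to\mc Q)&&\text{on }\Gr_X(\mc V^\vee,e)\times_XY_d .
\end{align*}
The two ambient spaces are Grassmann bundles over $Z_e$ and $Y_d$, with projections $\pi_-$ and $\pi_+$. Put $\rho_\pm^!=s_\pm^!\circ\pi_\pm^*$.

\begin{definition}\label{def:corr}
Fix $d$. For $I\subset[r]$ and $e=d-|I|$, define
\begin{align*}
\Phi^I&:A(Z_e)\to A(Y_d),&\alpha&\mapsto s_{\iota(I)}(\mc Q)\cdot\rho_{+*}\rho_-^!\alpha,\\
\Psi^I&:A(Y_d)\to A(Z_e),&\beta&\mapsto\rho_{-*}\rho_+^!\big(s_{\iota(I)}(\mc Q)\cdot\beta\big).
\end{align*}
With $Y=Y_d$ and $Z=\coprod_{I\subset[r]}Z_{d-|I|}$, these are the components of maps $\Phi:A(Z)\to A(Y)$ and $\Psi:A(Y)\to A(Z)$.
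\end{definition}

On Chow groups, $\Phi^I$ raises the dimension by
\begin{equation}\label{eq:dim}
d(\operatorname{rk}\mc W-d)-d(\operatorname{rk}\mc V-e)-|\iota(I)|=d(r-|I|)-|\iota(I)| .
\end{equation}

\begin{theorem}\label{thm:quot}
The map $\Phi$ is an isomorphism, and $\Phi^{-1}=h(\Psi\Phi)\Psi$ for some $h\in\mb Z[t]$.
\end{theorem}

We deduce this from the case of a point, which is proved in \S\ref{sec:fibre}.

\begin{proposition}\label{prop:fibre}
If $X$ is the spectrum of a field, then $\Phi$ and $\Psi$ are isomorphisms of free abelian groups of finite rank. In suitable bases of $A(Z)$ and $A(Y)$, their matrices depend only on $r$, $d$ and $\dim\ker\sigma$.
\end{proposition}

\subsection{The nilpotence argument}
\begin{lemma}[Rost; see \cite{Bro}]\label{lem:nil}
Let $P\to X$ be projective. Suppose given endomorphisms $\theta$ of $A(P)$, $\theta_T$ of $A(P_T)$ for each integral closed $T\subset X$, and $\theta_x$ of $A(P_x)$ for each point $x\in X$, closed or not. Suppose that they commute with the push-forwards $A(P_T)\to A(P)$ and with the restrictions $A(P_T)\to A(P_x)$, where $x$ is the generic point of $T$. If all $\theta_x$ vanish, then $\theta^{\dim X+1}=0$.
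\end{lemma}
\begin{proof}
Let $F_i\subset A(P)$ be the sum of the images of the $A(P_T)$ with $\dim T\le i$. Then $F_{-1}=0$, and $F_{\dim X}=A(P)$ by (A3). For $\alpha\in A(P_T)$, the class $\theta_T\alpha$ vanishes on the generic fibre, so by (A3) its image in $A(P)$ lies in $F_{\dim T-1}$. Thus $\theta F_i\subset F_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Definition \ref{def:corr} applies to the restriction of $\mc E$ to any closed subscheme or point of $X$. By Proposition \ref{prop:fibre}, the maps $\Psi_x\Phi_x$ for $x\in X$ have only finitely many characteristic polynomials, each with constant term $\pm1$. Let $g\in\mb Z[t]$ be their product, with the sign chosen so that $g(0)=1$. Then $g$ kills every $\Psi_x\Phi_x$, and also its conjugate $\Phi_x\Psi_x$.

By (A1), Lemma \ref{lem:nil} applies to $g(\Psi\Phi)$ on $A(Z)$ and to $g(\Phi\Psi)$ on $A(Y)$. Write $g(t)^{\dim X+1}=1-t\,h(t)$. We obtain
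\[
h(\Psi\Phi)\Psi\circ\Phi=1,\qquad
\Phi\circ h(\Psi\Phi)\Psi=\Phi\Psi\,h(\Phi\Psi)=1 .\qedhere
\]
\end{proof}

\subsection{The computation on a fibre}\label{sec:fibre}
We first recall some Schubert calculus, in a form valid for both theories. If two bundles satisfy $c(\mc B)c(\mc B')=1$, the Jacobi--Trudi formulas give
\begin{equation}\label{eq:transpose}
s_\mu(\mc B')=(-1)^{|\mu|}s_{\mu^t}(\mc B).
\end{equation}
Let $\mc B$ have Chern roots $y_1,\dots,y_b$, and let $\mc A$ be a bundle with Chern roots $x_1,\dots,x_d$. Then
\begin{equation}\label{eq:cauchy}
\ctop(\mc B^\vee\otimes\mc A)=u\prod_{i,k}(x_i-y_k)=u\sum_{\mu\in B_{d,b}}s_\mu(\mc A)\,s_{\mu^c}(\mc B'),
\end{equation}
where $u=1$ for $\CH$, and $u$ is the unit $[\det\mc B]^d$ for $\mathrm G_0$. In $\mathrm G_0$ the first equality holds because $c_1(M^\vee\otimes L)=[M](c_1(L)-c_1(M))$ for line bundles. The second is the dual Cauchy identity \cite[I.4, Example 5]{Mac} combined with \eqref{eq:transpose}.

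Let $G$ be a Grassmannian over a field, and let $\mc A,\mc A'$ be its two tautological bundles \emph{in either order}, of ranks $d,b$. Then:
\begin{itemize}
\item[(S)] The $s_\mu(\mc A)$ with $\mu\in B_{d,b}$ form a basis of $A(G)$, all other $s_\mu(\mc A)$ vanish, and the pairing $\int_G\alpha\beta$ given by push-forward to the point is perfect over $\mb Z$.
\end{itemize}
This is classical, and here is the reason. By \eqref{eq:transpose} the vanishing is clear and we may take $\mc A$ to be the quotient bundle. The diagonal of $G\times G$ has class $\ctop(\mc A'^\vee\boxtimes\mc A)$, so \eqref{eq:cauchy} gives $\alpha=\sum_\mu s_\mu(\mc A)\int_Gu\,s_{\mu^c}(\mc A)\alpha$ for all $\alpha$. Since $A(G)$ has rank $|B_{d,b}|$, the number of Schubert cells, the $s_\mu(\mc A)$ and the $u\,s_{\mu^c}(\mc A)$ are dual bases.

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
Let $a=\dim\ker\sigma$. Write $\mc V=\mc O^a\oplus N$ and $\mc W=\mc O^{a+r}\oplus N$ with $\sigma=0\oplus\mathrm{id}_N$. We may assume $0\le d\le a+r$, since otherwise $Y$ and $Z$ are empty. Now $Z_e$ and $Y$ are ordinary Grassmannians, with tautological sequences
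\[
0\to\mc K\to\mc O^a\to\mc K'\to0,\qquad
0\to\mc Q'\to\mc O^{a+r}\to\mc Q\to0 .
\]
The maps $s_-:\mc K'\oplus N\to\mc Q$ and $s_+:\mc K\to\mc Q'\oplus N$ have zero first component and transverse second component. So (A2) gives, with $\lambda=\iota(I)$,
\begin{align}
\Phi^I(\alpha)&=s_\lambda(\mc Q)\cdot\rho_{+*}\big(\ctop(\mc K'^\vee\otimes\mc Q)\cdot\rho_-^*\alpha\big),\label{eq:phi}\\
\Psi^I(\beta)&=\rho_{-*}\big(\ctop(\mc K^\vee\otimes\mc Q')\cdot\rho_+^*(s_\lambda(\mc Q)\beta)\big).\label{eq:psi}
\end{align}
These formulas do not involve $N$ and are defined over $\mb Q$. Hence the matrices of $\Phi$ and $\Psi$ in the bases (S) depend only on $r,d,a$.

Fix $I$ with $Z_{d-|I|}\neq\emptyset$, and put $j=|I|$, $e=d-j$, $b=a-e$. Expand $\ctop(\mc K'^\vee\otimes\mc Q)$ by \eqref{eq:cauchy}. As $\mc K$ has rank $e$, the class $s_{\mu^c}(\mc K)$ vanishes unless the first $j$ parts of $\mu$ equal $b$. Therefore
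\[
\ctop(\mc K'^\vee\otimes\mc Q)=\sum_{\nu\in B_{e,b}}s_{(b^j,\nu)}(\mc Q)\cdot u\,s_{\nu^c}(\mc K),
\]
where $u$ is a unit of $A(Z_e)$. By (S), the classes $u\,s_{\nu^c}(\mc K)$ form a basis of $A(Z_e)$, which has a dual basis $\{\alpha_\nu\}$. Then \eqref{eq:phi} becomes
\[
\Phi^I(\alpha_\nu)=s_\lambda(\mc Q)\,s_{(b^j,\nu)}(\mc Q)
=s_{(b+\lambda_1,\dots,b+\lambda_j,\,\nu)}(\mc Q)+\cdots .
\]
The omitted terms are Schur classes of lexicographically smaller partitions, because the leading monomial of a Schur polynomial $s_\mu$ is $x^\mu$. If $\nu=\iota(J)$ with $J\subset[a]$ and $|J|=e$, then
\[
(b+\lambda_1,\dots,b+\lambda_j,\,\nu)=\iota\big(J\sqcup(a+I)\big).
\]
Every $d$-element subset of $[a+r]$ has the form $J\sqcup(a+I)$ for exactly one pair $(I,J)$. So the leading terms run once through the basis (S) of $A(Y)$. Thus $\Phi$ is unitriangular, hence invertible.

By \eqref{eq:psi} and \eqref{eq:transpose}, the adjoint of $\Psi^I$ for the pairings in (S) is
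\[
\alpha\mapsto\pm s_{\lambda^t}(\mc Q')\cdot\rho_{+*}\big(\ctop(\mc K^\vee\otimes\mc Q')\cdot\rho_-^*\alpha\big).
\]
Up to sign, this is \eqref{eq:phi} with primed and unprimed bundles exchanged, and with $(d,e,j,\lambda)$ replaced by $(a+r-d,\,a-e,\,r-j,\,\lambda^t)$. The previous paragraph used only \eqref{eq:cauchy} and (S), which allow this exchange. So the adjoint of $\Psi$ is invertible, and so is $\Psi$.
\end{proof}

\subsection{Hodge cohomology and Hochschild homology}
Suppose that $Y$ and $Z$ are smooth complex projective schemes. Let $\gamma\in A(Z\times Y)$ be the class whose $I$-th component is the push-forward of $s_{\iota(I)}(\mc Q)\cdot\rho_-^![Z_{d-|I|}]$ from the incidence scheme. Define $\gamma'\in A(Y\times Z)$ in the same way from $\rho_+^![Y]$.

\begin{corollary}\label{cor:smooth}
The correspondence $\gamma$ is invertible, with inverse $h(\gamma'\gamma)\gamma'$ for some $h\in\mb Z[t]$. Hence Theorem \ref{thm:quot} holds for the maps $\Phi,\Psi$ that $\gamma,\gamma'$ induce on Hodge cohomology (for $A=\CH$) and on Hochschild homology (for $A=\mathrm G_0$).
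\end{corollary}
\begin{proof}
This is Manin's identity principle. Let $T$ be smooth and projective, and pull $\mc E$ back to $T\times X$. The maps $\rho^!_-$ and $\rho^!_+$ are linear over the rings $A(T\times Z)$ and $A(T\times Y)$ respectively, and commute with the exterior product by $[T]$. By the projection formula, the maps $\Phi$ and $\Psi$ between $A(T\times Z)$ and $A(T\times Y)$ are therefore composition with $\gamma$ and $\gamma'$.

Theorem \ref{thm:quot} for $T=Y$, evaluated on the diagonal, gives $\delta=h(\gamma'\gamma)\gamma'$ with $\gamma\delta=1$. Then $\gamma(\delta\gamma-1)=0$, and the case $T=Z$ gives $\delta\gamma=1$.

Chow correspondences act additively and functorially on Hodge cohomology through their cycle classes, and one that raises codimension by $k$ has bidegree $(k,k)$. Likewise $\mathrm G_0$-correspondences act on Hochschild homology through their Chern characters, preserving the degree \cite{CW}, \cite[Theorem 1.2]{MS}.
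\end{proof}

\section{Perverse stable sheaves and the Fermionic Fock space}\label{sec:fock}
\begin{definition}
An \textbf{$r$-Maya diagram} is a subset $\mf I\subset\mb Z\times[r]$ which differs from $\Omega=\mb Z_{\le0}\times[r]$ in finitely many elements. The \textbf{Fermionic Fock space} $\mf F(r)$ is the free abelian group on the semi-infinite wedges $v_{\mf I}=\bigwedge_{(a,i)\in\mf I}v_{a,i}$, with factors ordered by decreasing $ra-i$. It is graded by
\[
\deg v_{\mf I}=\sum_{(a,i)\in\mf I\setminus\Omega}(1,\,a,\,ra-i)-\sum_{(a,i)\in\Omega\setminus\mf I}(1,\,a,\,ra-i).
\]
\end{definition}
The three entries are the \textbf{charge}, \textbf{weight} and \textbf{cohomological degree} of \cite[\S7]{JLZ}, and $\mf F(r)_{l,\bullet}$ is the part of charge $l$. Every contribution to the weight is nonnegative. On $\mf F(r)$ we have the fermions $Q_{a,i}=v_{a,i}\wedge-$ and $P_{a,i}=\partial/\partial v_{a,i}$, and the invertible \textbf{shift} $E$ induced by $v_{a,i}\mapsto v_{a-1,i}$. The shift acts on degrees by \eqref{eq:twistdeg}, because $\deg Ev_\Omega=(-r,0,\binom r2)$ and each triple $(1,a,ra-i)$ changes by $(0,-1,-r)$.

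Let $\mf F(r)^{\le0}$ be the span of the $v_{\mf I}$ with $\mf I\subset\Omega$. Such a diagram is determined by its sets of \textbf{holes} $J_m=\{i\in[r]:(-m,i)\notin\mf I\}$, $m\ge0$, almost all of which are empty. We write $v_{\mf I}=v(J_0,J_1,\dots)$, and we have
\[
\deg v(J_0,J_1,\dots)=\sum_{m\ge0}\big(-|J_m|,\ m|J_m|,\ rm|J_m|+\wt(J_m)\big).
\]
For $I\subset[r]$ put $\phi^Iv(J_0,J_1,\dots)=v(I,J_0,J_1,\dots)$. The maps $\phi^I$ are injective, $\mf F(r)^{\le0}$ is the direct sum of their images, and $\phi^{[r]}$ is the restriction of $E$. The map $\phi^I$ acts on degrees by
\begin{equation}\label{eq:phideg}
(l,n,k)\mapsto\big(l-|I|,\ n-l,\ k-rl+\wt(I)\big).
\end{equation}

The geometric side has the same structure. Put
\[
V=\bigoplus_{l,n}V_{l,n},\qquad V_{l,n}=\mb H^*(\mathrm M^0(l,n)),\qquad
W=\bigoplus_n\mb H^*(\mc M_H(n))=\bigoplus_nV_{0,n}.
\]
Apply Theorem \ref{thm:quot} to $\mc U_o$ on $\mc M_H(n)$ with $d=-l\geq0$. For Hodge cohomology and Hochschild homology use Corollary \ref{cor:smooth} and Theorem \ref{thm:NY3}. By Theorem \ref{thm:NY1} we get an isomorphism
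\begin{equation}\label{eq:recursion}
(\Phi^I)_I:\bigoplus_{I\subset[r]}V_{l+|I|,\,n+l+|I|}\xrightarrow{\ \sim\ }V_{l,n}.
\end{equation}

The map $\Phi^I$ also acts on degrees by \eqref{eq:phideg}. For the first two entries this is \eqref{eq:recursion}. For the third, let $j=|I|$ and $e=d-j$. We have $v(-d,n)-v(-e,n-e)=d(r-d)+e(r+e)$, so by \eqref{eq:dim} the codimension $c$ increases by $e(r-j)+|\iota(I)|$. Hence $k$ increases by
\[
e(r-j)+|\iota(I)|+\binom d2-\binom e2=re+\wt(I),
\]
which agrees with \eqref{eq:phideg} since the source has charge $-e$.

\begin{proposition}\label{prop:half}
Define $\Theta^0:W\otimes\mf F(r)^{\le0}\to V$ by $\Theta^0(x\otimes v_\Omega)=x$ and
\[
\Theta^0\big(x\otimes v(J_0,\dots,J_m,\emptyset,\emptyset,\dots)\big)=\Phi^{J_0}\Phi^{J_1}\cdots\Phi^{J_m}x\qquad(J_m\ne\emptyset).
\]
Then $\Theta^0$ is a graded isomorphism, and $\Theta^0E=\Phi^{[r]}\Theta^0$.
\end{proposition}
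\begin{proof}
The map $\Theta^0$ is graded because $\phi^I$ and $\Phi^I$ both obey \eqref{eq:phideg}. By definition $\Theta^0\phi^I=\Phi^I\Theta^0$ whenever the target has negative charge, and this includes the last assertion.

We prove bijectivity in degree $(l,n)$ by induction on $n-l$. Both sides vanish if $l>0$ or $n-l<n_0$, and $\Theta^0$ is the identity if $l=0$. If $l<0$, the maps $\phi^I$ and $\Phi^I$ identify each side with the direct sum, over $I$, of its pieces of degree $(l',n')=(l+|I|,\,n+l+|I|)$. These satisfy $n'-l'=n<n-l$.
\end{proof}

The next lemma will make the final isomorphism independent of the number of twists.

\begin{lemma}\label{lem:twist}
If $\tau$ maps $\mathrm M^0(l,n)$ isomorphically onto $\mathrm M^0(l-r,n-l)$, then $\Phi^{[r]}=\tau_*$ on $V_{l,n}$.
\end{lemma}
\begin{proof}
We may assume $e=-l\ge0$. By Theorem \ref{thm:NY1}, $\tau$ is an isomorphism $Z_e\to Y_{e+r}$ over $X=\mc M_H(n-l)$. Over a point where $\dim\ker\sigma=a\ge e$, the two fibres have dimensions $e(a-e)$ and $(e+r)(a-e)$, so $a=e$. Hence on $Z_e$ the map $\mc V/\mc K\to\mc W$ is the inclusion of a subbundle, with quotient of rank $e+r$.

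It follows that $s_-$ is regular and cuts out the section of $\pi_-$ given by this quotient. So $\rho_-$ is an isomorphism and $\rho_-^!=\rho_-^*$. Its inverse must be its section $(\mathrm{id},\tau)$. Since $s_{\iota([r])}=1$, the correspondence $\Phi^{[r]}$ is the graph of $\tau$.
\end{proof}

\section{The proof of the main theorem and the Boson--Fermion correspondence}\label{sec:main}
The \textbf{affine Lie algebra} $\glhat_r$ is spanned by elements $e_{ij}^a$ ($a\in\mb Z$, $i,j\in[r]$), a central element $K$ and a derivation $D$, with
\[
[e_{ij}^a,e_{i'j'}^b]=\delta_{ji'}e_{ij'}^{a+b}-\delta_{ij'}e_{i'j}^{a+b}+a\,\delta_{a,-b}\delta_{ij'}\delta_{ji'}K,\qquad[D,e_{ij}^a]=a\,e_{ij}^a .
\]

\begin{theorem}[Boson--Fermion correspondence \cite{Fre}]\label{thm:BF}
Let $K$ act on $\mf F(r)$ as $1$, let $D$ act as minus the weight, and put
\[
e_{ij}^a=\sum_{m>0}Q_{m-a,i}P_{m,j}-\sum_{m\le0}P_{m,j}Q_{m-a,i}.
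\]
This is a representation of $\glhat_r$ preserving the charge, and $\mf F(r)_{l,\bullet}$ is (an integral form of) the basic representation of charge $l$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:intro}]\label{thm:main}
There is an isomorphism
\[
\Theta:\Big(\bigoplus_n\mb H^*(\mc M_H(n))\Big)\otimes\mf F(r)\xrightarrow{\ \sim\ }\bigoplus_{l,n}\mb H^*(\mc M_{H_\infty}(l,n))
\]
with the following properties.
\begin{enumerate}
\item It preserves the degrees $(l,n,k)$. For Hochschild homology it preserves the homological degree, with $\mf F(r)$ in degree $0$.
\item It carries the shift $E$ to the twist by $\mc O(-C)$.
\item It carries $P_{a,i}$, $Q_{a,i}$ and the elements of $\glhat_r$ to operators given by correspondences. Precisely, on each $\mb H^*(\mc M_{H_\infty}(l,n))$ they are finite integral combinations of composites of the $\Phi^I$, the $\Psi^I$ and twists.
\end{enumerate}
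For this action of $\glhat_r$, the charge $l$ part of $\Theta$ is the isomorphism of representations in Theorem \ref{thm:intro}.
\end{theorem}
\begin{proof}
Fix $(l,n)$, and take $m\ge\max(0,n-n_0)$ large enough for Theorem \ref{thm:NY2}. A diagram contributing to $(W\otimes\mf F(r))_{l,n}$ has weight at most $n-n_0\le m$. It therefore contains no $(a,i)$ with $a>m$, and $E^m$ moves it inside $\Omega$. Since $E^m$ is a bijection from degree $(l,n)$ to degree $(l_m,n_m)$, the first arrow in
\[
(W\otimes\mf F(r))_{l,n}\xrightarrow{E^m}(W\otimes\mf F(r)^{\le0})_{l_m,n_m}\xrightarrow{\Theta^0}V_{l_m,n_m}\xrightarrow{\tau_*^{-m}}\mb H^*(\mc M_{H_\infty}(l,n))
\]
is an isomorphism. So are the other two, by Proposition \ref{prop:half} and Theorem \ref{thm:NY2}. We define $\Theta$ in degree $(l,n)$ as the composite.

Property (1) holds because $\Theta^0$ is graded, and $E$ and $\tau_*$ both obey \eqref{eq:twistdeg}. For $m\gg0$, Proposition \ref{prop:half} and Lemma \ref{lem:twist} give
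\[
\Theta^0E^{m+1}=\Phi^{[r]}\Theta^0E^m=\tau_*\Theta^0E^m
\]
in degree $(l,n)$. Thus $\Theta$ does not depend on $m\gg0$, and $\Theta E=\tau_*\Theta$, which is (2).

For (3), only finitely many diagrams $\mf I$ contribute in each degree $(l,n)$. The component $\Theta_{\mf I}=\Theta(-\otimes v_{\mf I})$ is a word in the $\Phi^I$ followed by a twist. The component $\Theta^{\mf I}$ of $\Theta^{-1}$ is a twist followed by a word in the components of inverses of \eqref{eq:recursion}. These are integral polynomials in the $\Phi^I$ and $\Psi^I$, by Theorem \ref{thm:quot} and Corollary \ref{cor:smooth}. A homogeneous operator $\xi$ on $\mf F(r)$ with integer matrix $(\xi_{\mf J\mf I})$ is carried to
\[
\Theta(1\otimes\xi)\Theta^{-1}=\sum_{\mf I,\mf J}\xi_{\mf J\mf I}\,\Theta_{\mf J}\Theta^{\mf I},
\]
which is a finite sum in each degree. This proves (3). By Theorem \ref{thm:BF} the operators so obtained from $e_{ij}^a,K,D$ satisfy the relations of $\glhat_r$ and preserve $l$, and $\Theta$ intertwines the two actions.
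\end{proof}

\end{document}
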